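\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The Spivak fibrations of pro-$p$ Poincar\'e duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A space with Poincar\'e duality has a normal spherical fibration, and for a manifold this fibration comes from a Euclidean bundle. Is asphericity enough to make it come from one? We show that for pro-$p$ groups the answer is no, at every prime. For odd $p$, every oriented spherical fibration on a finite complex pulls back to the normal fibration of a pro-$p$ Poincar\'e duality group, along a map which is injective on mod $p$ cohomology. For $p=2$ we give a counterexample which is a $2$-adic Lie group of dimension four.
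\end{abstract}

\tableofcontents

\section*{Preface}
\subsection{Introduction}

\textit{Notation.} Throughout, $p$ is a prime, and (co)homology has coefficients in $\F_p$ unless others are shown. The cohomology of a pro-$p$ group is continuous cohomology. We write $BF$ for the classifying space of stable spherical fibrations and $BSF$ for its oriented version.\\

Wall asked whether every Poincar\'e duality group is the fundamental group of a closed aspherical manifold; see the survey \cite{davissurvey}. Davis found counterexamples which are not finitely presented, and a finitely presented one in dimension four was recently announced (\cite{openai}).

The first obstruction to a Poincar\'e complex being a manifold is that its Spivak normal fibration (\cite{spivak}) may have no topological reduction, meaning no lift along $BTop\rightarrow BF$. This really happens, as has been known since Gitler and Stasheff (\cite{gs}; see \cite{klein26} for recent constructions). As far as we know, however, it is open whether it can happen for an aspherical complex. In the other direction, Davis and Hausmann (\cite{dh}) used reflection groups to transplant PL bundles onto closed aspherical manifolds, so asphericity does not force a \emph{linear} reduction.

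Here we answer the question for the Poincar\'e duality groups of Serre and Lazard (\cite{serre} I.4.5). These are the pro-$p$ groups $G$ for which $H^*(G)$ is a finite-dimensional algebra satisfying Poincar\'e duality. By a \emph{model} of $G$ we mean a connected space $X$ with a homomorphism $\pi_1X\rightarrow G$ inducing an isomorphism $H^*(G)\simeq H^*(X)$. The Spivak fibration of a model is a fibration in $p$-complete spheres.

A pro-$p$ group can fail to be a manifold for cheap reasons. For example, the orientation character of a Demushkin group may have infinite image in $\Z_p^\times$. So we insist on orientation characters with values in $\{\pm1\}$. Our main theorem says that at odd primes, even with trivial orientation character, anything can happen.

\begin{theorem}\label{main}
Let $p$ be odd, let $B$ be a finite connected complex, and let $\xi$ be an oriented $p$-complete spherical fibration on $B$. Then there are a pro-$p$ Poincar\'e duality group $G$, an aspherical model $X$ of $G$, and a map $f\colon X\rightarrow B$ such that:
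\begin{enumerate}
\item $f^*\xi$ is the Spivak fibration of $X$;
\item $f^*\colon H^*(B)\rightarrow H^*(X)=H^*(G)$ is injective.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $p$ be odd.
\begin{enumerate}
\item Every nonzero class in $H^*(BSF)$ is nonzero on the Spivak fibration of a model of some orientable pro-$p$ Poincar\'e duality group.
\item There is an orientable pro-$p$ Poincar\'e duality group $G$ whose Spivak fibration has no topological reduction. In fact $H^*(G)$, as an algebra with Steenrod operations, is not the cohomology of any closed oriented topological manifold.
\end{enumerate}
\end{corollary}

The groups have the form $\Z_p^n\rtimes\widehat{\pi}$, where $\widehat\pi$ is the pro-$p$ completion of the fundamental group of a closed aspherical PL manifold. The two factors divide the work. The action on $\Z_p^n$ accounts for the part of $\xi$ which topological K-theory can see. What remains is a PL bundle, by a theorem of Sullivan, and the manifold accounts for that.

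At the prime $2$ the same kind of semidirect product gives a small, explicit example.

\begin{theorem}\label{two}
There is a four-dimensional torsion-free $2$-adic analytic pro-$2$ group $G$, with orientation character valued in $\{\pm1\}$, whose Spivak fibration has no topological reduction. No closed topological manifold is a model of $G$, although a subgroup of index four in $G$ is modelled by a closed smooth manifold. There is also an orientable example of dimension five with no topological reduction.
\end{theorem}

\subsection{What is not proved}

We do not settle the question for discrete Poincar\'e duality groups. The fundamental groups of our models satisfy duality with coefficients in finite $p$-primary $G$-modules, and we claim nothing more about them. At $p=2$ we prove only Theorem \ref{two}, not the analog of Theorem \ref{main}.

\subsection{Outline of contents}

Section \ref{background} fixes definitions and states the results we quote.

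Section \ref{tori} computes the Spivak fibration of a bundle of $p$-complete tori.

Section \ref{split} writes an arbitrary spherical fibration, after a harmless pullback, as a PL bundle plus the contribution of such a torus bundle.

Section \ref{good} builds the aspherical manifolds. Here the difficulty is that pro-$p$ completion must not change their cohomology. The acyclic groups in the usual Kan--Thurston construction have trivial pro-$p$ completion, so we replace them with wreath products.

Section \ref{proof} proves Theorem \ref{main} and Corollary \ref{cor}. Section \ref{prime2} proves Theorem \ref{two}, and does not use Sections \ref{split}--\ref{proof}. Section \ref{remarks} lists some questions.

Appendix \ref{unique} checks that Spivak fibrations are unique in the generality we need.

\subsection{Sources}

The $p$-adic J-homomorphism and Proposition \ref{section} are due to Clausen (\cite{clausen}). The sphere $D(V)$ of Section \ref{tori} is the dualizing spectrum of Klein and Bauer (\cite{klein}, \cite{bauer}). For $p$-adic Lie groups, a much more general description of the dualizing sphere is given in \cite{clausen25}; we will not need it.

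Section \ref{kt} adapts the theorem of Kan and Thurston (\cite{kt}), in Maunder's simplex-by-simplex form (\cite{maunder}), and its K\"unneth argument is a relative of the one for mitotic groups in \cite{bdh}. Section \ref{reflect} is Davis's reflection group trick (\cite{davis}), applied as in \cite{dh}. The role of the number $5$ in Section \ref{prime2} is an instance of the familiar link between Kervaire classes and degrees $\pm3$ mod $8$, for which see \cite{brumfiel}.

\section{Background and notation}\label{background}

\subsection{Spherical fibrations}

Let $S_p$ be the $p$-complete sphere spectrum. From now on a \emph{spherical fibration} on $X$ is a local system of spectra with fiber $S_p$, or equivalently a map $X\rightarrow BGL_1(S_p)$. We write the fiberwise smash product additively. The \emph{orientation character} is the induced map $\pi_1X\rightarrow\Z_p^\times$. Thom spectra $X^\xi$ are always $p$-completed.

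For a commutative ring spectrum $R$, let $BSL_1(R)$ be the $1$-connected cover of $BGL_1(R)$. An \emph{oriented} spherical fibration is a map to $BSL_1(S_p)$. This space is the $p$-primary factor of $BSF$. So for a finite complex $B$, the group $[B,BSL_1(S_p)]$ is the $p$-primary part of the finite group $[B,BSF]$.

A stable PL or topological bundle determines a spherical fibration, which we denote by the same letter. A spherical fibration \emph{has a topological reduction} if it arises in this way from a stable topological bundle.

\subsection{Poincar\'e spaces and models}

\begin{definition}
A connected space $X$ is a Poincar\'e space of dimension $d$ if $H^*(X)$ is finite-dimensional and cap product with some class in $H_d(X)$ gives isomorphisms $H^i(X)\simeq H_{d-i}(X)$ for all $i$.

A Spivak fibration for $X$ is a spherical fibration $\nu$, with orientation character trivial mod $p$, for which some map $S^d\rightarrow X^\nu$ is nonzero on $H_d$.
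\end{definition}

Call a local system of finite $p$-groups \emph{unipotent} if it has a finite filtration whose quotients are the constant system $\F_p$. By the five lemma, a Poincar\'e space satisfies duality with coefficients in any unipotent system of $\F_p$-vector spaces. In the same way, a model of a pro-$p$ group $G$ computes the cohomology of $G$ with coefficients in any finite $p$-primary $G$-module.

A Spivak fibration is unique up to equivalence (Appendix \ref{unique}). For a closed topological manifold, oriented if $p$ is odd, it is the stable normal bundle, by the Pontryagin--Thom construction.

\subsection{Sullivan's theorem}\label{sullivan}

Let $p$ be odd. Sullivan showed that the $p$-localization of $BSPL$ is the classifying space for $KO_{(p)}$-oriented $p$-local spherical fibrations, compatibly with the maps to $BSF_{(p)}$ (\cite{sullivan} Ch.\ 6, \cite{mm} Ch.\ 5). The same holds for $BSTop$, since $Top/PL=K(\Z/2,3)$. We will use the following consequence.

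\begin{lemma}\label{pl}
Let $p$ be odd and let $B$ be a finite complex. If $\eta\colon B\rightarrow BSL_1(S_p)$ becomes null in $BSL_1(KO^\wedge_p)$, then $\eta$ comes from an oriented stable PL bundle on $B$.
\end{lemma}

\begin{proof}
View $\eta$ as an element of $p$-power order in $[B,BSF]$. The group $[B,BSL_1(KO_{(p)})]$ is a finitely generated $\Z_{(p)}$-module, so it injects into its completion $[B,BSL_1(KO^\wedge_p)]$. Thus $\eta$ is $KO_{(p)}$-orientable. By Sullivan's theorem, the image of $\eta$ in $[B,B(F/PL)]$ vanishes after localization at $p$. That image has $p$-power order, so it is zero.
\end{proof}

\subsection{The $p$-adic J-homomorphism}\label{j}

Let $V$ be a free $\Z_p$-module of rank $n$, and let $BV$ be the classifying space of its underlying discrete group. Since $\Z_p/\Z$ is uniquely $p$-divisible, a basis of $V$ gives a homology equivalence from the real $n$-torus to $BV$. In particular $H^*(BV)$ is the exterior algebra on $(V/p)^\vee$.

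Let $C_*(BV)$ be the $p$-completion of $\Sigma^\infty_+BV$, and let $C^*(BV)$ be the ring spectrum of maps $BV\rightarrow S_p$, augmented by the base point. Put
$$Sph(V)=C_*(BV)\otimes_{C^*(BV)}S_p.$$
As $H_*(BV)$ is free over $H^*(BV)$ on the fundamental class, $Sph(V)$ is a $p$-complete $n$-sphere, and the natural map $C_*(BV)\rightarrow Sph(V)$ is an isomorphism on $H_n$.

By \cite{clausen} Section 3.2, the functor $V\mapsto Sph(V)^{-1}$ extends to a map of spectra $J$ from $K(\Z_p)$ to the Picard spectrum of $p$-complete spectra, and on $\pi_1=\Z_p^\times$ this map is $x\mapsto x^{-1}$.

A \emph{lattice} on a space $X$ will mean a local system $V$ of finite free $\Z_p$-modules. If $V$ has rank $n$, we write
$$J(V)=\Sigma^nSph(V)^{-1}.$$
This is the spherical fibration on $X$ obtained by applying $J$ to $[V]-n$. We call $V$ \emph{unipotent} if $V/p$ is. In that case the monodromy of $V$ lies in a pro-$p$ subgroup of $GL_n(\Z_p)$.

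\section{Bundles of $p$-complete tori}\label{tori}

In this section $p$ is any prime. A lattice $V$ on $X$ gives a fibration $q\colon X_V\rightarrow X$ with fibers $BV$, and the base points give a section of $q$. Thus $\pi_1X_V=V\rtimes\pi_1X$, and $X_V$ is aspherical if $X$ is.

To find the Spivak fibration of $X_V$ we need fundamental classes for the fibers which are natural in $V$.

\begin{lemma}\label{topcell}
There is a map $Sph(V)\rightarrow C_*(BV)$, natural for isomorphisms of $V$, which is an isomorphism on $H_n$.
\end{lemma}

\begin{proof}
The topological group $T=BV$ acts on $C_*(BV)$ by translation. Let $D(V)$ be the spectrum of homotopy fixed points. It has a natural map to $C_*(BV)$.

To identify this map, choose a basis of $V$, giving a homomorphism $T_0\rightarrow T$ from a real torus. Both $T_0\rightarrow T$ and $BT_0\rightarrow BT$ are homology equivalences, and $BT_0$ and $BT$ are simply connected. Hence $D(V)$ is the $p$-completion of $(\Sigma^\infty_+T_0)^{hT_0}$. Atiyah duality for the invariant framing identifies $\Sigma^\infty_+T_0$ with the $T_0$-spectrum coinduced from $S^n$. So its fixed point spectrum is $S^n$, mapping in by the fundamental class.

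It follows that $D(V)$ is a $p$-complete $n$-sphere and that $D(V)\rightarrow C_*(BV)$ is an isomorphism on $H_n$. The natural composite $D(V)\rightarrow C_*(BV)\rightarrow Sph(V)$ is therefore an equivalence. Inverting it gives the map we want.
\end{proof}

\begin{proposition}\label{bundle}
Let $X$ be a Poincar\'e space of dimension $d$ with Spivak fibration $\nu$, and let $V$ be a unipotent lattice of rank $n$ on $X$.
\begin{enumerate}
\item $X_V$ is a Poincar\'e space of dimension $d+n$, with Spivak fibration $q^*(\nu+J(V))$.
\item If $X$ is a model of a pro-$p$ group $H$ and $V$ comes from a continuous representation of $H$, then $X_V$ is a model of $V\rtimes H$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Serre spectral sequence has $E_2^{ij}=H^i(X;\Lambda^j(V/p)^\vee)$. The coefficient systems are unipotent, so this is a finite-dimensional Poincar\'e duality algebra, with top class in the corner $(d,n)$. No differential enters or leaves that corner. By the Leibniz rule each differential is then its own adjoint up to sign, so duality passes to every page, and finally to $H^*(X_V)$.

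The orientation character of $J(V)$ is $\det(V)^{-1}$, which is trivial mod $p$. Lemma \ref{topcell} gives a map $\Sigma^nS_p\rightarrow J(V)\otimes C_*(BV)$ of local systems on $X$. Tensoring with $\nu$ and taking the colimit over $X$, we get
$$\Sigma^nX^\nu\longrightarrow (X_V)^{q^*(\nu+J(V))}.$$
On homology spectral sequences this is an isomorphism in bidegree $(d,n)$, so it is an isomorphism on $H_{d+n}$. The top class of the source is spherical, hence so is that of the target. This proves the first claim.

For the second, the Hochschild--Serre spectral sequence of $V\rtimes H$ maps to the Serre spectral sequence of $q$, and the map is an isomorphism on $E_2$.
\end{proof}

\section{Splitting a spherical fibration in two}\label{split}

In this section $p$ is odd. Let $R=L_{K(1)}S$ be the $K(1)$-local sphere. Recall that $\pi_0R=\Z_p$, that $\pi_iR$ is a finite $p$-group for $i>0$, and that there is a map of commutative ring spectra $R\rightarrow KO^\wedge_p$.

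Let $\mathcal{K}$ be the $p$-completion of the simply connected space $BSL(\Z_p)^+$. On $1$-connected covers, $J$ induces a map $J\colon\mathcal{K}\rightarrow BSL_1(S_p)$. The next statement is contained in the proof of \cite{clausen} Thm.\ 4.4, and we recall the argument.

\begin{proposition}\label{section}
The composite $\mathcal{K}\overset{J}{\rightarrow} BSL_1(S_p)\rightarrow BSL_1(R)$ has a section up to homotopy.
\end{proposition}

\begin{proof}
Let $j$ be the connective cover of $R$. We use two facts.
\begin{enumerate}
\item The $p$-completion of $K(\Z_p)$ is $j\vee\Sigma j\vee\Sigma^3ku^\wedge_p$ (\cite{bm}, \cite{hm}). In particular the summand $\Sigma j$ carries all of $\pi_1=1+p\Z_p$.
\item There is a map of spectra $bgl_1(R)\rightarrow\Sigma R$ which on $\pi_1$ is $x\mapsto p^{-1}\log(x^{p-1})$ (\cite{rezk} Thm.\ 1.9).
\end{enumerate}
Restricting $J$ to the summand $\Sigma j$, we obtain maps
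$$\Sigma j\overset{\phi}{\longrightarrow} bgl_1(R)^\wedge_p\longrightarrow\Sigma R$$
whose composite is an isomorphism on $\pi_1$. Now $L_{K(1)}j=R$, so $[\Sigma j,\Sigma R]=\Z_p$, generated by the covering map. The composite is thus a unit multiple of the covering map, and $\phi$ is injective on homotopy groups. In each degree $i\geq2$, the source and target of $\pi_i\phi$ are both isomorphic to the finite group $\pi_{i-1}R$. So $\phi$ is an equivalence on $1$-connected covers. On zeroth spaces of those covers, it factors through $\mathcal{K}$.
\end{proof}

\begin{proposition}\label{decomp}
Let $\xi$ be an oriented spherical fibration on a finite connected complex $B$. Then there are a finite connected complex $Z$, a map $g\colon Z\rightarrow B$ which is injective on cohomology, an oriented stable PL bundle $\zeta$ on $Z$, and a unipotent lattice $V$ on $Z$, such that
$$g^*\xi\simeq\zeta+J(V).$$
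\end{proposition}

\begin{proof}
By Proposition \ref{section} there is a map $v\colon B\rightarrow\mathcal{K}$ such that $\xi$ and $Jv$ agree in $[B,BSL_1(R)]$. Then $\xi-Jv$ becomes null in $BSL_1(KO^\wedge_p)$, so by Lemma \ref{pl} it comes from an oriented PL bundle. It remains to turn $v$ into a unipotent lattice.

The map $BSL(\Z_p)\rightarrow\mathcal{K}$ is a homology equivalence with simply connected target, so its homotopy fiber has the homology of a point. Therefore the homotopy pullback
$$Z_0=B\times_{\mathcal{K}}BSL(\Z_p)$$
maps to $B$ by a homology equivalence. Choose a finite connected complex $Z_1$ and a map $Z_1\rightarrow Z_0$ which is surjective on homology. As $\pi_1Z_1$ is finitely generated, it maps into some $SL_n(\Z_p)$. This gives a lattice $V$ on $Z_1$ such that $J(V)$ is the pullback of $Jv$.

Finally, let $P$ be a Sylow $p$-subgroup of the image of $\pi_1Z_1$ in $SL_n(\F_p)$, and let $Z\rightarrow Z_1$ be the connected cover corresponding to the preimage of $P$. On $Z$ the lattice is unipotent. The cover has degree prime to $p$, so it is injective on cohomology.
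\end{proof}

\section{Aspherical manifolds which survive pro-$p$ completion}\label{good}

The goal of this section is the following.

\begin{proposition}\label{manifold}
Let $p$ be odd, and let $\zeta$ be an oriented stable PL bundle on a finite connected complex $Z$. Then there are a closed connected orientable aspherical PL manifold $M$ and a map $h\colon M\rightarrow Z$ such that:
\begin{enumerate}
\item $M$ is a model of the pro-$p$ completion of $\pi_1M$;
\item $h$ is injective on cohomology;
\item $h^*\zeta$ is the Spivak fibration of $M$.
\end{enumerate}
\end{proposition}

\subsection{Good groups}

Call a subgroup of a discrete group $\pi$ a \emph{level} if it is normal and of $p$-power index.

\begin{definition}
A group $\pi$ is $p$-good if $\colim_UH^i(U)=0$ for all $i>0$, where $U$ runs over the levels of $\pi$.

An injective homomorphism $A\rightarrow\pi$ is a $p$-embedding if every level of $A$ contains the preimage of a level of $\pi$.
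\end{definition}

The first notion is the pro-$p$ version of Serre's goodness (\cite{serre} I.2.6). If $\pi$ is $p$-good then $B\pi$ is a model of the pro-$p$ completion $\widehat\pi$. To see this, take the colimit over $U$ of the spectral sequences $H^a(\pi/U;H^b(U))\Rightarrow H^{a+b}(\pi)$.

The condition for $i=1$ always holds, because the kernel of a map $U\rightarrow\F_p$ has finitely many conjugates in $\pi$ and their intersection is a level. So free groups are $p$-good.

Composites of $p$-embeddings are $p$-embeddings. If a composite $A\rightarrow\pi\rightarrow\pi'$ is a $p$-embedding, then so is $A\rightarrow\pi$. In particular the inclusion of a retract is a $p$-embedding.

\begin{lemma}\label{graph}
Let $\pi$ be the fundamental group of a finite graph of groups. If all the vertex and edge groups are $p$-good and $p$-embedded in $\pi$, then $\pi$ is $p$-good.
\end{lemma}

\begin{proof}
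Let $A$ be a vertex or edge group, and let $\F_p^{\pi/A}$ be the module of all functions on $\pi/A$. For a level $U$, Shapiro's lemma writes $H^i(U;\F_p^{\pi/A})$ as a finite product of groups $H^i(U\cap\gamma A\gamma^{-1})$. When $i>0$, the two hypotheses on $A$ show that any element of this product dies on a smaller level.

The Bass--Serre tree gives an exact sequence of $\pi$-modules
$$0\rightarrow\F_p\rightarrow\F_p^{\,\text{vertices}}\rightarrow\F_p^{\,\text{edges}}\rightarrow0.$$
The colimit of its long exact sequences shows that $\colim_UH^i(U)=0$ for $i\geq2$. The case $i=1$ is automatic.
\end{proof}

\subsection{Killing homology in a wreath product}

For a group $A$, let $W(A)=A^p\rtimes\Z$, where $\Z$ permutes the $p$ factors cyclically. The diagonal gives a natural inclusion $A\rightarrow W(A)$. Iterating, we get natural inclusions $A\rightarrow W^k(A)$.

\begin{lemma}\label{wreath}
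\begin{enumerate}
\item The map $A\rightarrow W(A)$ is a $p$-embedding, and $W$ preserves $p$-embeddings.
\item If $A$ is $p$-good and has a finite classifying space, then the same is true of $W(A)$.
\item The map $A\rightarrow W^k(A)$ is zero on $H_i$ for $0<i\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ run over the levels of $A$ and $r$ over the positive integers. The subgroups $U^p\times p^r\Z$ are levels of $W(A)$, and every level contains one of them. The first claim follows. So does $p$-goodness in the second, by the K\"unneth formula. For a finite classifying space, take the mapping torus of the cyclic permutation of $(BA)^p$.

We prove the third claim by induction on $k$, the case $k=0$ being empty. Put $A'=W^{k-1}(A)$, so that $u\colon A\rightarrow A'$ is zero on $H_i$ for $0<i<k$. Let $z\in H_k(A)$. Its image under the diagonal $A\rightarrow A^p$ is the sum of its images under the $p$ coordinate inclusions, plus cross products involving classes of degree strictly between $0$ and $k$. The map $u^p$ kills these cross products. The $p$ coordinate inclusions of $A'$ are conjugate in $W(A')$, so the remaining $p$ terms all have the same image in $H_k(W(A'))$. Their sum is zero.
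\end{proof}

\subsection{A pro-$p$ Kan--Thurston construction}\label{kt}

\begin{proposition}\label{asph}
For every finite connected simplicial complex $Z$ there are a finite connected aspherical complex $Y$ with $p$-good fundamental group and a map $Y\rightarrow Z$ which is injective on cohomology.
\end{proposition}

\begin{proof}
We attach to each simplex $\sigma$ a finite complex $Y(\sigma)$ with a map to $\sigma$, compatibly with inclusions of faces. For a subcomplex $L$ we write $Y(L)$ for the union of the $Y(\sigma)$ with $\sigma\subseteq L$.

If $\dim\sigma\leq1$, put $Y(\sigma)=\sigma$. If $\dim\sigma=k\geq2$, put $A=\pi_1Y(\partial\sigma)$, and let $Y(\sigma)$ be a finite classifying space for $W^k(A)$ which contains $Y(\partial\sigma)$ as a subcomplex inducing $A\rightarrow W^k(A)$. The map $Y(\partial\sigma)\rightarrow\partial\sigma$ extends to $Y(\sigma)\rightarrow\sigma$ because $\sigma$ is contractible. Such a $Y(\sigma)$ exists by Lemma \ref{wreath} and the following claim, applied to the part already constructed.\\

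\textit{Claim.} For nonempty connected subcomplexes $L'\subseteq L$, the space $Y(L)$ is aspherical, its fundamental group is $p$-good, and $\pi_1Y(L')\rightarrow\pi_1Y(L)$ is a $p$-embedding.\\

We argue by induction on the number of simplices of $L$. One can pass from $L'$ to $L$ through connected subcomplexes, each time adding an edge (perhaps with a new vertex) or a simplex of dimension at least two. So it is enough to treat one such step $L'\subset L$. Put $\pi=\pi_1Y(L')$.

Adding an edge either preserves the homotopy type of $Y(L')$ or wedges on a circle. In the second case $\pi$ and $\Z$ are retracts of $\pi*\Z$, and Lemma \ref{graph} applies.

Suppose instead that we add a $k$-simplex $\sigma$ with $k\geq2$. By induction $Y(\partial\sigma)$ is aspherical, $A$ is $p$-good, and $A\rightarrow\pi$ is a $p$-embedding. So $Y(L)$ is glued from aspherical spaces along a $\pi_1$-injective aspherical subspace. It is therefore aspherical, with fundamental group
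$$\Pi=\pi*_AW^k(A).$$
By naturality of the diagonal, the maps $\pi\rightarrow W^k(\pi)$ and $W^k(A)\rightarrow W^k(\pi)$ agree on $A$, so they factor through $\Pi$. Both are $p$-embeddings by Lemma \ref{wreath}. Hence $\pi$, $W^k(A)$ and $A$ are all $p$-embedded in $\Pi$, and $\Pi$ is $p$-good by Lemma \ref{graph}. This proves the claim.

Take $Y=Y(Z)$. We define a chain map $s$ from the simplicial chains of $Z$ to the singular chains of $Y$, with $s(\sigma)$ supported in $Y(\sigma)$. In dimensions zero and one it is the inclusion. If $\dim\sigma=k\geq2$, then $s(\partial\sigma)$ is a $(k-1)$-cycle in $Y(\partial\sigma)$. It bounds in $Y(\sigma)$ by Lemma \ref{wreath}, and we let $s(\sigma)$ be a chain which it bounds. By the acyclic carrier theorem, following $s$ by $Y\rightarrow Z$ gives the identity on $H_*(Z)$. So $Y\rightarrow Z$ is surjective on homology and injective on cohomology.
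\end{proof}

\subsection{Reflection}\label{reflect}

A \emph{system of mirrors} on a finite connected complex $N$ is a finite family of nonempty subcomplexes $(D_t)_{t\in T}$ with the following property: whenever some of the $D_t$ meet pairwise, their common intersection is nonempty and contractible. Given such a system, put
$$M(N,T)=\big(N\times(\Z/2)^T\big)/\sim,$$
where $(x,\gamma)\sim(x,\gamma+t)$ whenever $x\in D_t$. This is a finite connected complex, and the projection $r\colon M(N,T)\rightarrow N$ is a retraction onto $N\times\{0\}$.

\begin{lemma}\label{mirror}
If $N$ is aspherical with $p$-good fundamental group, then so is $M(N,T)$.
\end{lemma}

\begin{proof}
We use induction on the number of mirrors, for all $N$ at once. Write $T=T'\sqcup\{s\}$, and let $T_s\subseteq T'$ be the set of $t$ for which $D_t$ meets $D_s$. The subcomplexes $D_s\cap D_t$ for $t\in T_s$ form a system of mirrors on the contractible complex $D_s$. Let $E=M(D_s,T_s)$. Then $M(N,T)$ is the double of $M(N,T')$ along a disjoint union of translates of $E$. By induction, $M(N,T')$ and $E$ are aspherical with $p$-good fundamental groups. Folding retracts the double onto either half. So by Lemma \ref{graph} it suffices to show that $E$ is a retract of $M(N,T')$.

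For $\sigma\subseteq T_s$ let $D_\sigma$ be the intersection of the corresponding mirrors, with $D_\emptyset=N$. If $D_\sigma$ is nonempty, then $D_s\cap D_\sigma$ is nonempty and contractible. Thus, by downward induction on $\sigma$, the identity of $D_s$ extends to a map $\rho\colon N\rightarrow D_s$ with $\rho(D_\sigma)\subseteq D_s\cap D_\sigma$ for all $\sigma$. The retraction is $(x,\gamma)\mapsto(\rho(x),\gamma|_{T_s})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{manifold}]
We may assume $Z$ is simplicial. Choose $Y\rightarrow Z$ as in Proposition \ref{asph}, and pull $\zeta$ back to $Y$. There is a compact oriented PL manifold $N\simeq Y$ with nonempty boundary and with stable normal bundle $\zeta$. For instance, take a regular neighborhood of $Y$ in a Euclidean space, and over it the total space of a disk block bundle representing $-\zeta$. Let $m=\dim N$.

Triangulate $\partial N$ as a flag complex, by passing to a barycentric subdivision, and let $T$ be its set of vertices. The dual cells $D_t$ cover $\partial N$ and form a system of mirrors. Near a point lying on exactly $k$ of them, they look like the $k$ walls of $\mathbb{R}^{m-k}\times[0,\infty)^k$. So $M=M(N,T)$ is a closed PL manifold (\cite{davis}). Let $h$ be the composite
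$$M\overset{r}{\longrightarrow}N\simeq Y\longrightarrow Z.$$
It is injective on cohomology. By Lemma \ref{mirror}, $M$ is aspherical and is a model of the pro-$p$ completion of its fundamental group.

It remains to find the Spivak fibration. The group $\Phi=(\Z/2)^T$ acts on $M$ over $N$, hence on the Thom spectrum $M^{r^*\zeta}$. Let $\chi$ be the character of $\Phi$ which sends every $t$ to $-1$. Since $p$ is odd, the idempotent of $\chi$ splits off a summand $Q$ of $M^{r^*\zeta}$. Collapsing everything outside the interior of $N\times\{0\}$ gives a map
$$Q\rightarrow M^{r^*\zeta}\rightarrow N^\zeta/(\partial N)^\zeta.$$
We claim that this composite is an equivalence. Each cell of $\partial N$ is fixed by some $t$, and the cells in the interior of $N$ have trivial stabilizer. So the collapse carries the $\chi$-part of the cellular chains of $M$ isomorphically onto the chains of $(N,\partial N)$. By the Thom isomorphism our map is a homology equivalence of bounded below $p$-complete spectra, which proves the claim.

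The Pontryagin--Thom map $S^m\rightarrow N^\zeta/(\partial N)^\zeta$ therefore lifts to a map $S^m\rightarrow M^{r^*\zeta}$ which is nonzero on $H_m$. Hence $M$ is orientable, and $r^*\zeta=h^*\zeta$ is its Spivak fibration.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{decomp} gives $g\colon Z\rightarrow B$ with $g^*\xi\simeq\zeta+J(V)$. Apply Proposition \ref{manifold} to $\zeta$ to get $h\colon M\rightarrow Z$, and write $V$ also for the pulled-back lattice on $M$. Its monodromy lies in a pro-$p$ group, so it extends continuously to the pro-$p$ completion $\widehat\pi$ of $\pi_1M$. Put
$$G=V\rtimes\widehat\pi,\qquad X=M_V,\qquad f=g\circ h\circ q.$$
By Proposition \ref{bundle}, the aspherical space $X$ is a model of $G$ and is a Poincar\'e space. So $G$ is a Poincar\'e duality group. The same proposition identifies the Spivak fibration of $X$ with
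$$q^*h^*(\zeta+J(V))\simeq f^*\xi.$$
Finally $g$ and $h$ are injective on cohomology, and so is $q$ because it has a section.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A nonzero class in $H^*(BSF)$ is nonzero on some finite connected complex mapping to $BSF$. This gives the first claim.

For the second, recall that an oriented spherical fibration with Thom class $U$ has a Wu class $q_1\in H^{2p-2}$, defined by $P^1U=q_1U$. For an oriented topological bundle we have $\beta q_1=0$. Indeed, by Section \ref{sullivan} the Thom class survives the Atiyah--Hirzebruch spectral sequence for $KO_{(p)}$, and the first differential there reduces mod $p$ to a unit multiple of $\beta P^1$.

On the other hand, the group $\pi_{2p-2}BSL_1(S_p)=\Z/p$ is generated by $\alpha_1$, which is detected by $P^1$. Extend this generator to a spherical fibration $\xi$ on the Moore space $B=S^{2p-2}\cup_pe^{2p-1}$. Then $q_1(\xi)\neq0$, and so $\beta q_1(\xi)\neq0$. Theorem \ref{main} gives a group $G$ whose Spivak fibration has $\beta q_1\neq0$, and hence has no topological reduction.

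The class $q_1$ of a Spivak fibration depends only on the cohomology algebra and its Steenrod operations. For if $x$ has degree $d-2p+2$, then $P^1(xU)=0$ because the top class is spherical, and so $q_1x=-P^1x$. Thus a closed oriented manifold with the same cohomology as $G$ would have $\beta q_1\neq0$ for its normal bundle, which is impossible.
\end{proof}

\section{The prime 2}\label{prime2}

In this section $p=2$, and we prove Theorem \ref{two}.

\subsection{The first exotic class}

The space $F/Top$ is simply connected with $\pi_2=\Z/2$ (see \cite{mm}). So the primary obstruction to a topological reduction is a class $e\in H^3(BF)$, the first exotic class of \cite{gs}. It has the following properties.
\begin{enumerate}
\item It vanishes on topological bundles.
\item It is additive, because $BF\rightarrow B(F/Top)$ is an H-map to a $2$-connected space.
\item It is nonzero on the generator $\eta^2$ of $\pi_3BF$, because $\pi_3BTop=0$.
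\end{enumerate}
The $2$-complete spherical fibrations with orientation character in $\{\pm1\}$ are classified by the $2$-primary factor of $BF$. So $e$ is defined for them as well.

For a character $\chi\colon\pi_1X\rightarrow\Z_2^\times$, let $\lambda(\chi)$ be the spherical fibration obtained from the bundle of pointed $2$-complete circles $B\Z_2$ with monodromy $\chi$, by stabilizing and desuspending once. If $V$ is the rank one lattice with monodromy $\chi$, then Lemma \ref{topcell} shows that $J(V)=-\lambda(\chi)$. If $\chi$ takes values in $\{\pm1\}$, then $\lambda(\chi)$ comes from a real line bundle.

The point of the example is that $\lambda$ does not turn products into sums. Consider the group $\{\pm1\}\times\Z_2$ with coordinates $(\epsilon,t)$. Let $x$ and $y$ be the generators of $H^1$ of the two factors of its classifying space $\RP^\infty\times B\Z_2$.

\begin{lemma}\label{five}
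The spherical fibration $\mu=\lambda(\epsilon5^t)-\lambda(\epsilon)-\lambda(5^t)$ has trivial orientation character, and $e(\mu)=x^2y$.
\end{lemma}

\begin{proof}
The first assertion is clear. The group $H^3$ has basis $x^3,x^2y$, and $\mu$ is trivial on $\RP^\infty$. So it is enough to show that $e(\mu)$ is nonzero on $\RP^2\times S^1$.

There, $\lambda(\epsilon5^t)$ is obtained from the fibration $\lambda(\epsilon)$ on $\RP^2$ by clutching with the fiberwise map $z\mapsto z^5$. This map of the unit circle commutes with complex conjugation. It has degree $5$, and it is the identity on the two fixed points. Its equivariant degree in the Burnside ring of $C_2$ is therefore $1+2[C_2]$. Write $\tau$ for the image of $[C_2]-2$ in the reduced stable cohomotopy group $\widetilde\pi^0(\RP^2)$. Then $\mu$ is the trivial fibration clutched by the unit
$$\tfrac15(1+2[C_2])=1+\tfrac25\tau.$$

The restriction of $\tau$ to $\RP^1$ is $\eta$, since the monodromy of the double cover is an odd permutation. By the Toda bracket $\langle2,\eta,2\rangle=\eta^2$, it follows that $2\tau$ is the pullback of $\eta^2$ along the collapse $\RP^2\rightarrow S^2$. This element is killed by $2$, so the factor $\frac15$ has no effect. Thus $\mu$ is the pullback of the generator of $\pi_3BF$ along the collapse $\RP^2\times S^1\rightarrow S^3$. That collapse is nonzero on $H^3$.
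\end{proof}

\subsection{The example}

Start from $H_0=\Z_2^2$, with coordinates $(b,t)$, and form two semidirect products:
$$H_1=\Z_2\rtimes H_0\quad\text{using}\quad\chi_1=(-1)^b\,5^{-t},\qquad\qquad G=\Z_2\rtimes H_1\quad\text{using}\quad\chi_2=(-1)^a\,5^{t}.$$
Here $a$ is the coordinate on the normal subgroup $\Z_2$ of $H_1$. Its reduction mod $2$ is a homomorphism on $H_1$, so $\chi_2$ is a character. The group $G$ is a torsion-free $2$-adic analytic pro-$2$ group of dimension four.

\begin{proof}[Proof of Theorem \ref{two}]
Let $X$ be the classifying space of the discrete group underlying $G$. It is built from a point by three applications of Proposition \ref{bundle}. So it is a model of $G$ and a Poincar\'e space of dimension four, with Spivak fibration
$$\nu=-\lambda(\chi_1)-\lambda(\chi_2).$$
The orientation character is $(-1)^{a+b}$.

We can write $-\nu$ as the sum of two pullbacks of $\mu$, two real line bundles, and $\lambda(5^t)+\lambda(5^{-t})$. The last of these is pulled back from $B\Z_2$, where $H^3=0$. Let $\bar a,\bar b,\bar t\in H^1(X)$ be the reductions of the coordinates. Then Lemma \ref{five} gives
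$$e(\nu)=(\bar a^2+\bar b^2)\,\bar t=\bar a^2\,\bar t,$$
where $\bar b^2=0$ because $\bar b$ also comes from $B\Z_2$.

To see that this is nonzero, let $K\subset H_1$ be the subgroup $t=0$. It is the pro-$2$ Klein bottle group. Its normal subgroup $\Z_2$ has a generator which is conjugate to its own inverse, so $\bar a$ does not lift to a homomorphism $K\rightarrow\Z/4$. Thus $\bar a^2=Sq^1\bar a$ generates $H^2(K)=\F_2$. The spectral sequence of $K\rightarrow H_1\rightarrow\Z_2$ then shows that $\bar a^2\bar t$ generates $H^3(H_1)$. Since $H_1$ is a retract of $G$, we get $e(\nu)\neq0$. So $\nu$ has no topological reduction.

If a closed manifold $M$ were a model of $G$, the classifying map $M\rightarrow X$ would be a homology equivalence. The pullback of $\nu$ would then be a Spivak fibration for $M$ with $e\neq0$. This contradicts Appendix \ref{unique}, as the normal bundle of $M$ is also a Spivak fibration.

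The subgroup of $G$ on which $a$ and $b$ are even has index four. It is $(\Z_2^2\rtimes\Z_2)\times\Z_2$, where the acting copy of $\Z_2$ is identified with the group of matrices $\operatorname{diag}(u,u^{-1})$ for $u\in1+4\Z_2$. Now let $\mathcal{O}$ be the ring of integers of $\mathbb{Q}(\sqrt{105})$, in which $2$ splits. The unit $\varepsilon=41+4\sqrt{105}$ has norm one and is $5$ mod $8$ in $\Z_2$, so it topologically generates $1+4\Z_2$. Our subgroup is therefore the pro-$2$ completion of $(\mathcal{O}\rtimes_\varepsilon\Z)\times\Z$. This is the fundamental group of a smooth $2$-torus bundle over the $2$-torus, and comparing spectral sequences as in Proposition \ref{bundle} shows that this manifold is a model.

Finally, form $\Z_2\rtimes G$ using the character $(-1)^{a+b}$. By Proposition \ref{bundle} this changes the Spivak fibration by a real line bundle. The orientation character becomes trivial, and $e$ remains nonzero. This is the five-dimensional example.
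\end{proof}

\section{Closing remarks and questions}\label{remarks}

\subsection{Discrete groups}

With $\Z^n$ in place of $\Z_p^n$, the construction of Section \ref{tori} turns manifolds into manifolds. So our examples depend on monodromy which is invertible only $p$-adically, such as multiplication by $5$. What they say about the discrete question is negative: a proof that Poincar\'e duality groups have topological reductions must use some property which the pro-$p$ groups lack.

\subsection{Characteristic numbers}

In a torus bundle of positive rank, the Spivak fibration is pulled back from a base of smaller dimension. So all its mod $p$ characteristic numbers vanish, however many characteristic classes survive. Is there an orientable pro-$p$ Poincar\'e duality group whose characteristic numbers are not those of any topological manifold?

\subsection{The main theorem at 2}

We do not know whether Theorem \ref{main} holds for $p=2$. Propositions \ref{bundle} and \ref{asph} and Lemma \ref{mirror} hold at every prime. The main missing piece is Proposition \ref{decomp}, since both of its inputs use that $p$ is odd.

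\appendix

\section{Uniqueness of the Spivak fibration}\label{unique}

Our Poincar\'e spaces need not be finite complexes, and they are only assumed to satisfy duality mod $p$. So we include a proof of the following version of Spivak's uniqueness theorem.

\begin{proposition}
Any two Spivak fibrations $\nu$ and $\nu'$ on a Poincar\'e space $X$ are equivalent.
\end{proposition}

\begin{proof}
Let $d$ be the dimension of $X$, and fix a map $S^d\rightarrow X^\nu$ which is nonzero on $H_d$. For a local system $E$ of $p$-complete spectra on $X$, let $\Gamma(E)$ be its spectrum of sections. Evaluating sections gives a map
$$c_E\colon\Sigma^d\Gamma(E)\longrightarrow X^\nu\otimes\Gamma(E)\longrightarrow\colim_X(\nu\otimes E),$$
with tensor products and colimits $p$-completed. This is a natural transformation between exact functors of $E$.

When $E$ is the constant system $H\F_p$, the map $c_E$ is cap product with a fundamental class, so it is an equivalence. Hence $c_E$ is an equivalence when $E$ has finitely many nonzero homotopy groups, each of them finite and unipotent. The same follows when $E$ is only bounded below, with finite unipotent homotopy groups. Indeed, both sides are the limits of their values on the Postnikov truncations of $E$: the source because $\Gamma$ preserves limits, and the target because colimits preserve connectivity.

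Now take $E=\nu'-\nu$. Its orientation character is trivial mod $p$, so the preceding paragraph applies to $E/p$. As both sides are $p$-complete, $c_E$ is an equivalence. Its target is $X^{\nu'}$, so a spherical top class of $X^{\nu'}$ comes from a section $s$ of $E$. By naturality for the map $E\rightarrow E\otimes H\F_p\simeq H\F_p$, the image of $s$ in $H^0(X)$ is nonzero. So $s\colon S_p\rightarrow E$ has degree prime to $p$ on every fiber, and it trivializes $E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bauer} T.~Bauer, \emph{$p$-compact groups as framed manifolds}, Topology 43 (2004).

\bibitem{bdh} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980).

\bibitem{bm} M.~B\"okstedt and I.~Madsen, \emph{Topological cyclic homology of the integers}, Ast\'erisque 226 (1994).

\bibitem{brumfiel} G.~Brumfiel and I.~Madsen, \emph{Evaluation of the transfer and the universal surgery classes}, Invent. Math. 32 (1976).

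\bibitem{clausen} D.~Clausen, \emph{$p$-adic J-homomorphisms and a product formula}, arXiv:1110.5851.

\bibitem{clausen25} D.~Clausen, \emph{Duality and linearization for $p$-adic Lie groups}, arXiv:2506.18174.

\bibitem{davis} M.~W.~Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. 117 (1983).

\bibitem{davissurvey} M.~W.~Davis, \emph{Poincar\'e duality groups}, in Surveys on Surgery Theory, Vol.~1, Princeton University Press, 2000.

\bibitem{dh} M.~W.~Davis and J.-C.~Hausmann, \emph{Aspherical manifolds without smooth or PL structure}, in Algebraic Topology (Arcata, 1986), Lecture Notes in Math. 1370, Springer, 1989.

\bibitem{gs} S.~Gitler and J.~Stasheff, \emph{The first exotic class of $BF$}, Topology 4 (1965).

\bibitem{hm} L.~Hesselholt and I.~Madsen, \emph{On the K-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).

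\bibitem{kt} D.~Kan and W.~Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976).

\bibitem{klein} J.~R.~Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. 319 (2001).

\bibitem{klein26} J.~R.~Klein, \emph{On Poincar\'e spaces which are not manifolds}, arXiv:2611.11463.

\bibitem{mm} I.~Madsen and R.~J.~Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Princeton University Press, 1979.

\bibitem{maunder} C.~R.~F.~Maunder, \emph{A short proof of a theorem of Kan and Thurston}, Bull. London Math. Soc. 13 (1981).

\bibitem{openai} OpenAI, \emph{A PD4 group without an aspherical manifold model}, preprint, September 2026, github.com/openai/math.

\bibitem{rezk} C.~Rezk, \emph{The units of a ring spectrum and a logarithmic cohomology operation}, J. Amer. Math. Soc. 19 (2006).

\bibitem{serre} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

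\bibitem{spivak} M.~Spivak, \emph{Spaces satisfying Poincar\'e duality}, Topology 6 (1967).

\bibitem{sullivan} D.~Sullivan, \emph{Geometric topology: localization, periodicity and Galois symmetry} (the 1970 MIT notes), Springer, 2005.

\end{thebibliography}

\end{document}
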